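\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\mA}{\mathcal A}
\newcommand{\mD}{\mathcal D}
\newcommand{\mE}{\mathcal E}
\newcommand{\mF}{\mathcal F}
\newcommand{\mH}{\mathcal H}
\newcommand{\mM}{\mathcal M}
\newcommand{\mO}{\mathcal O}
\newcommand{\mR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Dom}{\mathrm{Dom}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{How fast two vacua can be told apart:\\ area and volume laws for disorder operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider two distinct pure vacua of a local net in $s\geq 2$ space dimensions. We prove that a measurement in a ball of radius $R$ distinguishes them with error at most $e^{-cR^{s-1}}$. If they lie in different connected components of the space of pure vacua, the error is at most $e^{-cR^{s}}$, and a bubble of one vacuum inside the other has energy at least $cR^{s-1}$. Bounds of the same form follow for the expectation value of any twist operator of a spontaneously broken symmetry. This establishes, as an upper bound, the volume law predicted for the disorder parameter in a phase with discrete vacua. For $s=2$ it is the area law in 't~Hooft's picture of confinement. The proofs use locality, translation covariance and positivity of the energy. They need no mass gap, small parameter or Euclidean measure.

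\medskip
\noindent{\bf Mathematics Subject Classification.} 81T05, 81R40, 82B26\\
{\bf Keywords.} Algebraic quantum field theory, disorder operators, Peierls argument.
\end{abstract}

\section{Introduction}

Since the work of Kadanoff and Ceva \cite{KC71}, the phases of a system with an internal symmetry have been described by two dual quantities. The order parameter is the expectation value of a local charged operator. The disorder parameter is that of a \emph{twist}, an operator which performs the symmetry transformation on the observables of a large bounded region. In algebraic quantum field theory, twists can be constructed from the split property \cite{BDL86}.

\medskip

When a discrete symmetry is spontaneously broken, a twist turns the vacuum into another one throughout the region. Its expectation value should then decay exponentially with the \emph{volume} of the region. This is the mechanism of 't~Hooft's account of confinement in $2+1$ dimensions \cite{tH78}. There a condensate of vortices breaks a $\bZ_N$ symmetry, the Wilson loop is the twist, and the confining string is a domain wall.

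\medskip

For general quantum field theories the volume law was put forward by Casini, Huerta, Mag\'an and Pontello \cite[\S 3.4]{CHMP21}, see also \cite{CH22}. They support it with a semiclassical computation, and with an argument in which the region is filled with approximately uncorrelated order parameters. Decay of correlations alone cannot justify that argument. In a pure phase of the low temperature Ising model correlations decay exponentially, and yet the probability of finding a box in the wrong phase decays only with its \emph{surface} \cite{Sch87}. A proof must explain why a relativistic vacuum does not behave in this way.

\medskip

The model-independent estimates known to us fall well short of the prediction. The cluster theorems \cite{AHR62,Fre85} bound the variance of spatial averages, which gives an inverse power of the radius. For lattice systems with $N$ sites, exponential clustering gives stretched exponential concentration \cite{Ans16}, and a spectral gap bounds the probability of a macroscopic deviation by $e^{-c\sqrt N}$ \cite{KAAV17}. Rigorous constraints linking order and disorder parameters have been obtained for spin chains \cite{Lev20}. Sharper estimates come from Peierls arguments, but these start from reflection positivity in a specific model \cite{GJS75,FL78}, or from a small perturbation of a classical Hamiltonian \cite{BKU96,DFF96,YL26}.

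\medskip

This paper has two aims. Throughout, $s\geq2$ is the number of space dimensions and $V_R$ is a twist of a broken symmetry for a ball of radius $R$.

\emph{The first} is a bound valid in every theory:
\begin{equation}\label{i:area}
|\langle\Omega,V_R\Omega\rangle|\leq e^{-cR^{s-1}}\ .
\end{equation}
The free massless scalar field attains this exponent. We obtain \eqref{i:area} from a Gaussian bound on the spatial averages of an arbitrary smooth local observable (Theorems \ref{t:gauss} and \ref{t:area}).

\emph{The second} is the volume law
\begin{equation}\label{i:vol}
|\langle\Omega,V_R\Omega\rangle|\leq e^{-cR^{s}}\ ,
\end{equation}
which we prove whenever the symmetry moves the vacuum to another connected component of the space of pure vacua. Under the same hypothesis we show that domain walls have positive tension (Theorem \ref{t:main}). The hypothesis holds if there are finitely many vacua, and massless particles are allowed. It cannot be replaced by finiteness of the symmetry group.

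\medskip

In \S\ref{s:net} we fix the setting and reduce \eqref{i:area} and \eqref{i:vol} to the problem of distinguishing two vacua locally. In \S\ref{s:area} we use positivity of the energy in all Lorentz frames to show that spatial averages vary slowly in states of low energy. This is the relativistic input, and it yields \eqref{i:area}. In \S\ref{s:vol} we deduce a Peierls condition for block averages, with the block size as the large parameter, and sum over contours in imaginary time. The weights in this sum need not be positive. Open points are discussed in \S\ref{s:concl}.

\section{The net and its vacua}\label{s:net}

\subsection{Local algebras and vacuum states}

Let $\mO\mapsto\mA(\mO)$ be an isotonous net of unital $\mathrm C^*$-algebras over the bounded open subsets of Minkowski space $\bR^{1+s}$, $s\geq 2$, and let $\mA$ be its inductive limit. We assume
\begin{itemize}
\item \emph{locality}: algebras of spacelike separated regions commute;
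\item \emph{covariance}: translations act on $\mA$ by automorphisms $\alpha_x$, with $\alpha_x(\mA(\mO))=\mA(\mO+x)$ and $x\mapsto\alpha_x(B)$ norm continuous.
\end{itemize}
A Haag--Kastler net $\mR$ of von Neumann algebras gives such a net by keeping the operators with norm continuous orbits. We call it the \emph{continuous part} of $\mR$.

We write $\mO_R$ for the open double cone of radius $R$ centred at the origin. An element is \emph{localized within radius $\rho$} if it belongs to $\mA(\mO_R)$ for all $R>\rho$. The local elements with smooth orbits form a dense $*$-algebra $\mD$. By Fourier transformation, $\mD$ contains all smooth functions of finitely many commuting self-adjoint elements of $\mD$. For $B\in\mD$ and $v\in\bR^{1+s}$ we put
\[
\partial_vB=\tfrac{d}{dt}\alpha_{tv}(B)|_{t=0}\ ,\qquad \delta_v=-i\partial_v\ ,\qquad \delta=\delta_{(1,0)}\ .
\]
For $y\in\bR^s$, $\alpha_y$ denotes the spatial translation.

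A \emph{vacuum} is a translation invariant state $\omega$ whose GNS representation $(\pi,\mH,\Omega,U)$ has energy-momentum spectrum in the closed forward light cone. We usually omit $\pi$. Let $H$ be the Hamiltonian and write $U(tv)=e^{itP_v}$. From now on $v$ is always of the form $(1,\mathbf v)$ with $|\mathbf v|\leq1$, so that
\[
0\leq P_v\leq 2H\ .
\]
Elements $B\in\mD$ preserve $\Dom H$, and there $[P_v,B]=\delta_vB$.

Let $\mM$ be the set of pure vacua, with the weak* topology. The ground states of a one-parameter group form a closed face of the state space \cite[Theorem 5.3.37]{BR}. The vacua are an intersection of such faces, so they form the closed convex hull of $\mM$. For $\omega\in\mM$, locality and irreducibility give the \emph{cluster property}: if $B\in\pi(\mA(\mO))''$, then
\begin{equation}\label{e:cluster}
U(y)BU(y)^*\longrightarrow\langle\Omega,B\Omega\rangle\,1\quad\text{weakly, as } |y|\to\infty \text{ in }\bR^s\ .
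\end{equation}

\subsection{Twist operators}

The error made in distinguishing two states by a measurement in $\mO_R$ is
\[
\err_R(\omega,\omega')=\inf\{\omega(T)+\omega'(1-T)\ |\ T\in\mA(\mO_R),\ 0\leq T\leq1\}\ .
\]

\begin{defn}
Let $\omega\in\mM$ and let $\gamma$ be an automorphism of $\mA$ commuting with the translations. A \textbf{twist} for $\gamma$ on $\mO_R$ is a contraction $V$ on $\mH$ such that $BV=V\gamma(B)$ for all $B\in\mA(\mO_R)$.
\end{defn}

Nothing is required of $V$ outside $\mO_R$. Our bounds therefore hold however the boundary of the twist is smeared. The state $\omega\circ\gamma$ is again a pure vacuum, and $\gamma$ is \emph{broken} if $\omega\circ\gamma\neq\omega$. For $T$ as above we have $V=TV+V\gamma(1-T)$, hence $|\langle\Omega,V\Omega\rangle|\leq\|T\Omega\|+\|\gamma(1-T)\Omega\|$. It follows that
\begin{equation}\label{e:twist}
|\langle\Omega,V\Omega\rangle|^2\leq 2\,\err_R(\omega,\omega\circ\gamma)\ .
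\end{equation}
It thus suffices to estimate $\err_R$ for pairs of pure vacua. They need not be related by a symmetry.

\subsection{Two examples}\label{s:ex}

\emph{The free massless scalar field.} The shift $\phi\mapsto\phi+a$, $a\neq0$, is broken in the Fock vacuum. Let $g$ be a real test function on $\bR^s$ equal to $a$ on the unit ball. The Weyl operator $V$ which shifts the time zero field by $g(\cdot/R)$ is a twist on $\mO_R$. By scaling,
\[
\langle\Omega,V\Omega\rangle=e^{-c_1R^{s-1}}\ ,\qquad \langle V\Omega,HV\Omega\rangle=c_2R^{s-2}\ .
\]
So the exponent in \eqref{i:area} is optimal. Combining $V$ with the unitary implementing $\phi\mapsto-\phi$ gives a twist with the same expectation value for $\phi\mapsto a-\phi$. Hence even a symmetry of order two can violate \eqref{i:vol} if the two vacua belong to a continuous family.

\medskip

\emph{Split nets with finitely many vacua.} The space $\mM$ may contain singular states without physical meaning. We check that, in the presence of the split property, these do not interfere with our hypothesis. Recall that $\mR$ is \emph{split} if, for double cones with $\overline{\mO}\subset\tilde\mO$, there is a type I factor between $\mR(\mO)$ and $\mR(\tilde\mO)$.

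\begin{prop}\label{p:split}
Let $\mA$ be the continuous part of a split net $\mR$, given in the representation of a pure vacuum $\omega$. For every $R$, the pure vacua which are normal on $\mA(\mO_R)$ form a neighbourhood of $\omega$ in $\mM$. In particular, if for some $R$ there are only finitely many of them, then $\omega$ is an isolated point of $\mM$.
\end{prop}

\begin{proof}
Let $\nu\in\mM$, and let $z(\mO)\in\pi_\nu(\mA(\mO))''$ be the central projection onto the normal part of $\pi_\nu|_{\mA(\mO)}$. These projections are translation covariant and decrease as $\mO$ grows. Hence $(1-z(\mO_R))\,U_\nu(x)\,z(\mO_{R+1})=0$ for small $x$. By the spectrum condition and analyticity this holds for all $x$. By \eqref{e:cluster}, $\nu$ is either normal on $\mA(\mO_R)$ or singular on $\mA(\mO_{R+1})$.

Take a type I factor between $\mR(\mO_{R+2})$ and $\mR(\mO_{R+3})$, a minimal projection $p$ in it with $p\Omega\neq0$, and a unit vector $\xi=p\xi$. Put $F=\int h(x)\alpha_x(p)\,dx\in\mA$, where $h$ is a smooth probability density supported near $0$. Then $\omega(F)>0$.

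Suppose that $\nu$ is singular on $\mA(\mO_{R+1})$. By Kaplansky's theorem there is a net $0\leq B_i\leq1$ in this algebra with $B_i\to0$ strongly on $\mH$ and $\pi_\nu(B_i)\Omega_\nu\to\Omega_\nu$. Minimality of $p$ gives $\|B_i\alpha_x(p)\|=\|B_iU(x)\xi\|$, which tends to zero uniformly on the support of $h$. So $\nu(F)=\lim\nu(B_iF)=0$. The open set $\{\nu\,|\,\nu(F)>0\}$ therefore consists of vacua normal on $\mA(\mO_R)$.
\end{proof}

\section{Spatial averages and the area law}\label{s:area}

\subsection{The energy balance of local operations}

An \emph{operation} is a finite family $K=(K_i)$ in $\mD$ with $\sum K_i^*K_i=1$. The change of $P_v$ that it produces is the self-adjoint element
\[
w_v(K)=\sum_iK_i^*\,\delta_v(K_i)\ .
\]
For a single unitary $e^{iG}$ with $G=G^*\in\mD$ we have $w_v(e^{iG})=\int_0^1e^{-iuG}(\partial_vG)e^{iuG}du$. Therefore
\begin{equation}\label{e:unitary}
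\|w_v(e^{iG})-\partial_vG\|\leq\|[G,\partial_vG]\|\ .
\end{equation}
The next definition is modelled on the passivity condition of Pusz and Woronowicz \cite{PW78}. We allow non-unitary operations, all Lorentz frames, and an error.

\begin{defn}
A state $\varphi$ of $\mA$ is \textbf{$\eps$-passive within radius $\rho$} if $\varphi(w_v(K))\geq-2\eps$ for all $v$ and all operations $K$ localized within radius $\rho$.
\end{defn}

\begin{lem}\label{l:passive}
The following assertions hold.
\begin{itemize}
\item[(i)] A state is a vacuum if and only if it is $0$-passive within every radius.
\item[(ii)] Let $\Psi\in\Dom H$ be a unit vector in a vacuum representation, and let $Y\subset\bR^s$ be a finite non-empty set whose points are more than $2\rho$ apart. Then
\[
\varphi=|Y|^{-1}\sum_{y\in Y}\langle\Psi,\alpha_y(\cdot)\Psi\rangle
\]
is $\eps$-passive within radius $\rho$, with $\eps=\langle\Psi,H\Psi\rangle/|Y|$.
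\end{itemize}
\end{lem}

\begin{proof}
$(i)$ In a vacuum, $\omega(K_i^*\delta_vK_i)=\langle K_i\Omega,P_vK_i\Omega\rangle\geq0$. Conversely, let $\varphi$ be $0$-passive within every radius. Applying \eqref{e:unitary} to $tG$ with $t\to0^\pm$ gives $\varphi(\partial_vG)=0$, so $\varphi$ is translation invariant. For $B\in\mD$ and small $t$, the operation $K=(tB,(1-t^2B^*B)^{1/2})$ has
\[
w_v(K)=t^2\big(B^*\delta_vB-\tfrac12\delta_v(B^*B)\big)+O(t^4)\ .
\]
Hence $\varphi(B^*\delta_vB)\geq0$. As $\mD\Omega$ is a core for $P_v$, we get $P_v\geq0$ for all $v$. This is the spectrum condition.

$(ii)$ Put $K_{\mathbf i}=\prod_{y\in Y}\alpha_y(K_{i_y})$. Locality and the Leibniz rule give
\[
0\leq\sum_{\mathbf i}\langle K_{\mathbf i}\Psi,P_vK_{\mathbf i}\Psi\rangle
=\langle\Psi,P_v\Psi\rangle+|Y|\,\varphi(w_v(K))\ ,
\]
and $P_v\leq2H$.
\end{proof}

\subsection{An infrared estimate}

Fix $A=A^*\in\mD$, and choose the unit of length so that $A$ is localized within radius $1$. For real $f\in C_c^\infty(\bR^s)$ and $r\geq1$ put
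\[
A_r(f)=r^{-s}\int f(y/r)\,\alpha_y(A)\,dy\ .
\]
Constants $C$ may depend on $A$ and on the functions involved, but not on $r$ or on the state. Translates of $A$ and of its derivatives commute when they are more than $2$ apart. Hence
\begin{equation}\label{e:comm}
\|[A_r(f),\partial_vA_r(f)]\|\leq Cr^{-s}\ .
\end{equation}
The next lemma is related to the estimates of \cite{AHR62} for the vacuum and of \cite{Buc90} for states of bounded energy. For us it is essential that only the energy per region enters.

\begin{lem}\label{l:ir}
Let $f$ be supported in $(-k,k)^s$, with $\int f=0$. If $\varphi$ is $\eps$-passive within radius $(k\sqrt s+1)r$, then
\begin{align}
|\varphi(A_r(f))|^2&\leq C\,\eps\,r^{2-s}\ ,\label{e:mean}\\
\varphi(A_r(f)^2)&\leq C\,(r^{1-s}+\eps r)\ .\label{e:square}
\end{align}
\end{lem}

\begin{proof}
We can write $f$ as a sum of partial derivatives of test functions supported in the same cube. So we may assume $f=\partial_jg$. Put $G=A_r(g)$, $B=A_r(f)$ and $v_\pm=(1,\pm \mathbf e_j)$. Then
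\begin{equation}\label{e:diff}
\partial_{v_-}G-\partial_{v_+}G=2B/r\ .
\end{equation}
By \eqref{e:unitary} and \eqref{e:comm}, passivity for $e^{itG}$ gives $t\varphi(\partial_vG)\geq-2\eps-Ct^2r^{-s}$ for all real $t$. Thus $|\varphi(\partial_vG)|^2\leq C\eps r^{-s}$, and \eqref{e:mean} follows from \eqref{e:diff}.

Next choose $\beta>0$, independent of $r$, with $2\beta\|B\|\leq\pi/2$, and put $\Theta=\pi/4+\beta B$. For $t=\pm1$ consider the operation
\[
K=(e^{itG}\cos\Theta\,,\ e^{-itG}\sin\Theta)\ .
\]
A direct computation gives
\[
w_v(K)=\cos\Theta\,w_v(e^{itG})\cos\Theta+\sin\Theta\,w_v(e^{-itG})\sin\Theta
+\tfrac12\big(w_v(e^{i\Theta})+w_v(e^{-i\Theta})\big)\ .
\]
By \eqref{e:unitary} and \eqref{e:comm} this equals $tZ_v$ up to a term of norm at most $Cr^{-s}$, where
\[
Z_v=\cos\Theta\,(\partial_vG)\cos\Theta-\sin\Theta\,(\partial_vG)\sin\Theta\ .
\]
Hence $|\varphi(Z_v)|\leq2\eps+Cr^{-s}$. On the other hand $\cos2\Theta=-\sin(2\beta B)$, so \eqref{e:diff} gives
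\[
Z_{v_+}-Z_{v_-}=\frac2r\,B\sin(2\beta B)\geq\frac{8\beta}{\pi r}\,B^2\ .
\]
This proves \eqref{e:square}.
\end{proof}

\subsection{Gaussian domination}

Fix a smooth probability density $\chi$ supported in the unit ball, and write $A_r=A_r(\chi)$. We shall use twice the following consequence of Taylor's formula. For $W=W^*\in\mD$ and $\psi\in\Dom H$,
\begin{equation}\label{e:conj}
\begin{gathered}
\mathrm{Re}\,\langle\psi,e^WHe^{-W}\psi\rangle=\langle\psi,(H+J(W))\psi\rangle\ ,\\
J(W)=\tfrac12\int_{-1}^1(1-|u|)\,e^{uW}[\delta W,W]\,e^{-uW}du\ .
\end{gathered}
\end{equation}

\begin{thm}\label{t:gauss}
For every $A=A^*\in\mD$ there is $C$ such that
\[
\omega\big(e^{\lambda(A_r-\omega(A))}\big)\leq e^{C\lambda^2r^{1-s}}\ ,\qquad \omega\in\mM\ ,\ r\geq1\ ,\ \lambda\in\bR\ .
\]
\end{thm}

\begin{proof}
We first show that, for $X=A_r(f)$ with $\int f=0$,
\begin{equation}\label{e:band}
\omega(e^{\lambda X})\leq e^{C\lambda^2r^{1-s}}\ .
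\end{equation}
As in Herbst's argument \cite{Led01}, we bound the logarithmic derivative. In a nested commutator of translates of $A$ with a translate of $\delta A$, each new translate must lie within distance $2$ of an earlier one. Therefore $\|\mathrm{ad}_X^k(\delta X)\|\leq C\,k!\,(C_1r^{-s})^k$. Expanding the exponentials in \eqref{e:conj} we obtain
\[
\|J(\lambda X/2)\|\leq C\lambda^2r^{-s}\qquad\text{for }|\lambda|\leq r^s/C_1\ .
\]
Let $\Psi$ be the normalization of $e^{\lambda X/2}\Omega$. It is annihilated by $e^{\lambda X/2}He^{-\lambda X/2}$, so \eqref{e:conj} gives $\langle\Psi,H\Psi\rangle\leq C\lambda^2r^{-s}$. By Lemma \ref{l:passive}$(ii)$ with $Y=\{0\}$ and by \eqref{e:mean},
\[
\Big|\frac d{d\lambda}\log\omega(e^{\lambda X})\Big|=|\langle\Psi,X\Psi\rangle|\leq C|\lambda|\,r^{1-s}\ .
\]
This proves \eqref{e:band} for $|\lambda|\leq r^s/C_1$. For larger $|\lambda|$ it follows from $\|X\|\leq C$.

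Now put $\tilde\chi=\chi(\cdot-10\,\mathbf e_1)$, $r_k=2^kr$ and $X_k=A_{r_k}(\tilde\chi)$. The supports involved are more than $2$ apart, so the $X_k$ commute. Also $X_0$ is a translate of $A_r$, and $X_k-X_{k+1}=A_{r_k}(f)$ for a fixed $f$ with $\int f=0$. By \eqref{e:square} with $\eps=0$, the sequence $X_k\Omega$ is Cauchy. Every weak limit point of $X_k$ commutes with all local operators, and hence is a scalar. Thus $X_k\Omega\to\omega(A)\Omega$.

Choose exponents $p_k$ proportional to $2^{k(s-1)/2}$ with $\sum_{k\geq 0}1/p_k=1$. This is possible because $s\geq2$. H\"older's inequality and \eqref{e:band} give
\[
\omega(e^{\lambda(X_0-X_n)})\leq\prod_{k<n}\omega(e^{p_k\lambda(X_k-X_{k+1})})^{1/p_k}
\leq\exp\Big(C\lambda^2\sum_kp_kr_k^{1-s}\Big)\ .
\]
The last sum is a constant multiple of $r^{1-s}$. Letting $n\to\infty$ completes the proof.
\end{proof}

\begin{thm}\label{t:area}
Let $\omega\neq\omega'$ be pure vacua. There is $c>0$ such that $\err_R(\omega,\omega')\leq e^{-cR^{s-1}}$ for all large $R$. In particular, the twists of any broken symmetry satisfy \eqref{i:area} for large $R$.
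\end{thm}

\begin{proof}
Choose $A=A^*\in\mD$ with $\omega(A)=2$ and $\omega'(A)=-2$. Let $h_0:\bR\to[0,1]$ be continuous, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$. Take $T=h_0(A_{R-2})\in\mA(\mO_R)$. Theorem \ref{t:gauss} and the exponential Chebyshev inequality bound both $\omega(T)$ and $\omega'(1-T)$ as required. The last assertion follows from \eqref{e:twist}.
\end{proof}

\subsection{The space of pure vacua}

Write $\|B\|_\varphi=\varphi(B^*B)^{1/2}$. To second order in $\lambda$, Theorem \ref{t:gauss} says that
\begin{equation}\label{e:var}
\|A_r-\nu(A)\|_\nu^2\leq Cr^{1-s}\qquad\text{for all }\nu\in\mM\ .
\end{equation}
It is known from the study of scaling limits \cite{BV95} that uniform clustering preserves the purity of vacua under limits. We use it to produce an order parameter whose values have a gap.

\begin{lem}\label{l:gap}
The space $\mM$ is compact. If $\omega,\omega'$ lie in different connected components of $\mM$, there is $A=A^*\in\mD$ with
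\[
\omega(A)\geq2\ ,\qquad\omega'(A)\leq-2\ ,\qquad|\nu(A)|\geq2\quad\text{for all }\nu\in\mM\ .
\]
\end{lem}

\begin{proof}
A limit $\nu$ of pure vacua is a vacuum and satisfies \eqref{e:var} for every $A$. If $\nu=(\nu_1+\nu_2)/2$ with vacua $\nu_i$, then
\[
|\nu_i(A)-\nu(A)|^2=|\nu_i(A_r-\nu(A))|^2\leq2\|A_r-\nu(A)\|_\nu^2\longrightarrow0\ .
\]
So $\nu$ is extremal among the vacua, hence pure, and $\mM$ is compact.

Consider the functions $\nu\mapsto\nu(A)$ on $\mM$, for $A=A^*\in\mD$. They separate points and include the constants. By \eqref{e:var}, $\nu(A_rB+BA_r)\to2\nu(A)\nu(B)$ uniformly on $\mM$, so their closure is an algebra. By the Stone--Weierstrass theorem they are dense in $C(\mM,\bR)$. Distinct components of a compact Hausdorff space are separated by a set which is both open and closed. It suffices to approximate a function equal to $3$ on such a set containing $\omega$, and to $-3$ on its complement.
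\end{proof}

\section{Contours and the volume law}\label{s:vol}

Until Theorem \ref{t:main} we work in the representation of a fixed $\omega\in\mM$. We fix $A=A^*\in\mD$, localized within radius $1$, such that
\begin{equation}\label{e:hyp}
\omega(A)\geq1\ ,\qquad|\nu(A)|\geq1\quad\text{for all }\nu\in\mM\ .
\end{equation}

\subsection{Block variables}

Let $\ell\geq2$ be a power of $2$, and define
\[
a_x=\alpha_{4\ell x}(A_\ell)\ ,\qquad x\in\bZ^s\ .
\]
For $x\neq y$ the operators $a_x,\delta a_x$ commute with $a_y,\delta a_y$. Let $\Pi_x^+$ be the spectral projection of $a_x$ for $(0,\infty)$, and put $\Pi_x^-=1-\Pi_x^+$.

The next lemma is our Peierls condition. Up to a small density of exceptions, it costs energy for a block variable to lie in the gap $(-1,1)$ or to differ from a neighbour.

\begin{lem}\label{l:peierls}
Let $u:\bR^2\to\bR$ be smooth, with $u(b,b)=0$ for $|b|\geq1$. Let $z\in\{0,\pm\mathbf e_1,\dots,\pm\mathbf e_s\}$ and $\eta>0$. There is $M>0$ such that, for all large $\ell$ and all finite $S\subset\bZ^s$,
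\[
\sum_{x\in S}u(a_x,a_{x+z})\leq\eta|S|+M\ell H
\]
as forms on $\Dom H$.
\end{lem}

\begin{proof}
At the price of a factor $(4s)^s$ in $M$, we may assume that $S$ lies in one coset of $4s\bZ^s$. Suppose that the assertion fails. Then for each $n$ there are $\ell_n\geq n$, a set $S_n$ and a unit vector $\Psi_n$ violating the inequality with $M=n$. Let $\varphi_n$ and $\eps_n$ be given by Lemma \ref{l:passive}$(ii)$ for $\Psi_n$ and $Y=4\ell_nS_n$. Then $\varphi_n$ is $\eps_n$-passive within radius $(6\sqrt s+1)\ell_n$, and
\[
\varphi_n(u(a_0,a_z))>\eta+n\,\ell_n\eps_n\ ,
\]
where the block variables are taken at scale $\ell_n$. The left side is bounded, so $\ell_n\eps_n\to0$. Let $\varphi$ be a weak* cluster point of $(\varphi_n)$. By Lemma \ref{l:passive}$(i)$ it is a vacuum.

Fix a power $r$ of $2$, and take $n$ so large that $\ell_n\geq r$. We apply \eqref{e:square} to $a_z-a_0$ and to the differences $A_{2r'}-A_{r'}$ for $r'=r,2r,\dots,\ell_n/2$. Summing two geometric series gives
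\begin{equation}\label{e:chain}
\|a_z-a_0\|_{\varphi_n}+\|a_0-A_r\|_{\varphi_n}\leq C\big(r^{(1-s)/2}+(\ell_n\eps_n)^{1/2}\big)\ .
\end{equation}
Put $h(b)=u(b,b)$, a test function supported in $[-1,1]$. For self-adjoint $X,X'$ and any state $\psi$,
\begin{equation}\label{e:lip}
|\psi(h(X)-h(X'))|\leq C\big(\|X-X'\|_\psi+\|[X,X']\|\big)\ .
\end{equation}
To see this, write $e^{itX}-e^{itX'}=i\int_0^te^{i(t-t')X}(X-X')e^{it'X'}dt'$, commute $X-X'$ to the right, and integrate against the Fourier transform of $h$.

Now $a_0$ and $a_z$ commute, $u$ is Lipschitz on their joint spectrum, and $\|[a_0,A_r]\|\leq C\ell_n^{-s}$. So \eqref{e:chain} and \eqref{e:lip} give, in the limit,
\[
\eta\leq\varphi(h(A_r))+Cr^{(1-s)/2}\ .
\]
For $\nu\in\mM$ we have $h(\nu(A))=0$ by \eqref{e:hyp}. Hence $|\nu(h(A_r))|\leq Cr^{(1-s)/2}$ by \eqref{e:var} and \eqref{e:lip}. The same bound holds for $\varphi$, which lies in the closed convex hull of $\mM$. Letting $r\to\infty$ contradicts $\eta>0$.
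\end{proof}

\subsection{One step in imaginary time}

We now bound the amplitude for prescribed changes of sign, in space and in time, by the method of exponential weights of Agmon and Davies \cite{Agm82,Dav87}. By Lemma \ref{l:peierls}, a defect is damped after a time of order $\ell$. By \eqref{e:comm}, a block variable needs a time of order $\ell^s$ to cross the gap. Since $s\geq2$, there is room between the two scales.

\begin{lem}\label{l:step}
Let $\kappa>0$. For all large $\ell$ there is $\tau>0$ with the following property. Let $F$ be a finite set of ordered pairs of nearest neighbours in $\bZ^s$, and let $I\subset\bZ^s$ be a finite set with signs $\sigma_x$, $x\in I$. Then
\[
\Big\|\prod_{(x,y)\in F}\Pi_x^+\Pi_y^-\ \prod_{x\in I}\Pi_x^{\sigma_x}\ e^{-\tau H}\ \prod_{x\in I}\Pi_x^{-\sigma_x}\Big\|\leq e^{-\kappa(|F|+|I|)}\ .
\]
\end{lem}

\begin{proof}
Put $n=|F|+|I|$ and $\lambda=\kappa+2$. Let $p:\bR\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Let $q(b)=1-p(-b)$. Then $q$ vanishes on $(-\infty,0]$, while $p(b)-q(b)$ and $p(b)p(-b)$ vanish for $|b|\geq1$. Define
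\[
N=\sum_{x\in I}(p-q)(\sigma_xa_x)+\sum_{(x,y)\in F}p(a_x)\,p(-a_y)\ .
\]
This splits into $2s+2$ sums of the kind treated in Lemma \ref{l:peierls}. Taking $\eta=1/\lambda$, we find $M$ such that $N\leq n/\lambda+M\ell H$ for all large $\ell$ and all $F,I,\sigma$. Put
\[
\tau=\lambda M\ell\ ,\qquad W(t)=\lambda\sum_{x\in I}q(\sigma_xa_x)+\frac{\lambda t}\tau\,N\ ,\qquad0\leq t\leq\tau\ .
\]
Then $W'(t)\leq n/\tau+H$. Moreover $W(0)=0$ on the range of the right-hand projection in the statement, and $W(\tau)=\lambda n$ on the range of the left-hand one.

Write $W(t)=\sum_{i=1}^nW_i$, with one term for each element of $I$ and of $F$. Each $W_i$ has norm at most $\lambda$ and is a smooth function of at most two block variables. Each variable occurs in at most $4s+1$ terms. The commutator $[\delta W_i,W_j]$ vanishes unless the two terms share a variable. In that case the Fourier representation of these functions and \eqref{e:comm} bound its norm by $C\lambda^2\ell^{-s}$. It also commutes with all but a bounded number of the mutually commuting $W_k$. Hence
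\[
\|J(W(t))\|\leq C_\lambda\,n\,\ell^{-s}\ .
\]
For $\psi\in\Dom H$ put $\psi_t=e^{W(t)}e^{-tH}\psi$. By \eqref{e:conj},
\[
\frac12\frac d{dt}\|\psi_t\|^2=\langle\psi_t,(W'-H-J(W))\psi_t\rangle\leq n\,(\tau^{-1}+C_\lambda\ell^{-s})\,\|\psi_t\|^2\ .
\]
For large $\ell$ we have $C_\lambda\tau\ell^{-s}=C_\lambda\lambda M\ell^{1-s}\leq1$, and so $\|e^{W(\tau)}e^{-\tau H}e^{-W(0)}\|\leq e^{2n}$. The norm in the statement is therefore at most $e^{(2-\lambda)n}=e^{-\kappa n}$.
\end{proof}

\subsection{Contours}

Let $D$ be $s$ or $s+1$, let $L>L_0$ be positive integers, and put $\Lambda=\bZ^D\cap[-L,L]^D$. Two edges of $\Lambda$ are \emph{adjacent} if they are sides of a common unit square of $\Lambda$. A \emph{contour} is a non-empty set $\Gamma$ of edges which is connected under this relation.

We say that $\Gamma$ \emph{surrounds} a point if both half-lines issuing from it parallel to the last axis contain an edge of $\Gamma$. These edges then lie within distance $|\Gamma|$ of the point. We say that $\Gamma$ is \emph{long} if it has an edge in $[-L_0,L_0]^D$ and $|\Gamma|\geq L-L_0$. Adjacency has bounded degree. So there is $b=b(s)$ such that at most $b^m$ contours with $m$ edges contain a given edge, and at most $b^m$ surround a given point.

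Given $\sigma:\Lambda\to\{+,-\}$, an edge is \emph{discordant} if its endpoints have opposite signs. The \emph{contours of $\sigma$} are the connected components of the set of discordant edges. The following is a form of the boundary connectivity lemma, with a proof in the manner of Tim\'ar \cite{Tim13}.

\begin{lem}\label{l:contour}
Let $\xi,\xi'\in\Lambda\cap[-L_0,L_0]^D$ and $\sigma(\xi)\neq\sigma(\xi')$. Then some contour of $\sigma$ is long, or surrounds $\xi$, or surrounds $\xi'$.
\end{lem}

\begin{proof}
Each unit square has an even number of discordant sides, all in the same contour of $\sigma$. So each contour of $\sigma$ is a $\bZ_2$-valued $1$-cocycle. The cube being simply connected, it is a coboundary: it consists of all edges between some subset of $\Lambda$ and its complement.

Join $\xi$ to $\xi'$ by a path in $[-L_0,L_0]^D$. The path has an odd number of discordant edges, so it has an odd number of edges in some contour $\Gamma$ of $\sigma$. Then $\xi$ and $\xi'$ lie on opposite sides of $\Gamma$. If $\Gamma$ has an edge in the boundary of $[-L,L]^D$, it is long. Otherwise this boundary, which is connected, lies on one side of $\Gamma$. The one of $\xi,\xi'$ lying on the other side is surrounded.
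\end{proof}

We can now show that blocks of the wrong sign are as rare in the vacuum as independent events of small probability.

\begin{prop}\label{p:bernoulli}
Let $\theta>0$. For all large $\ell$ and all finite $S\subset\bZ^s$,
\[
\Big\langle\Omega,\prod_{x\in S}\Pi_x^-\,\Omega\Big\rangle\leq\theta^{|S|}\ .
\]
\end{prop}

\begin{proof}
Let $n=|S|\geq1$. It suffices to show that, for every set $S'$ of $n$ points disjoint from $S$,
\begin{equation}\label{e:two}
\Big\langle\Omega,\prod_{x\in S}\Pi_x^-\prod_{x\in S'}\Pi_x^+\,\Omega\Big\rangle\leq(\theta/2)^n\ .
\end{equation}
Indeed, $\langle\Omega,\Pi_0^+\Omega\rangle\geq1/2$ for large $\ell$, by \eqref{e:var} and \eqref{e:hyp}. We may then send the points of $S'$ to infinity one at a time and use \eqref{e:cluster}.

\smallskip
\emph{A complex measure.} Let $\kappa$ be large, and take $\ell,\tau$ as in Lemma \ref{l:step}. Put $D=s+1$, the last coordinate being time, and choose $L_0$ with $S\cup S'\subset[-L_0,L_0]^s$. Give $\sigma:\Lambda\to\{+,-\}$ the weight
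\[
\mu(\sigma)=\langle\Omega,\Pi_L\,e^{-\tau H}\,\Pi_{L-1}\cdots e^{-\tau H}\,\Pi_{-L}\,e^{-\tau H}\Omega\rangle\ ,\qquad\Pi_t=\prod_x\Pi_x^{\sigma(x,t)}\ .
\]
A \emph{cylinder} is an event prescribing $\sigma$ on a subset of $\Lambda$. Its weight is given by the same formula, keeping only the projections at the prescribed sites. In particular, the left side of \eqref{e:two} is $\mu(\mE)$, where $\mE$ prescribes $-$ on $S\times\{0\}$ and $+$ on $S'\times\{0\}$.

Since $\Pi_t^2=\Pi_t$, the operator defining the weight of a cylinder is the product of the factors $\Pi_te^{-\tau H}\Pi_{t-1}$, with $\Pi_{-L-1}=1$. We apply Lemma \ref{l:step} to each factor. We take for $F$ the discordant edges at time $t$, and for $I$ the sites whose sign changes between $t-1$ and $t$. We conclude that
\begin{equation}\label{e:cyl}
|\mu(\mathcal C)|\leq e^{-\kappa m}\quad\text{if the cylinder $\mathcal C$ prescribes at least $m$ discordant edges.}
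\end{equation}

\smallskip
\emph{Relevant contours.} Call a contour \emph{relevant} if it is long or surrounds a point of $(S\cup S')\times\{0\}$. For a set $\mF$ of contours put $\|\mF\|=\sum_{\Gamma\in\mF}|\Gamma|$. Let $\mF(\sigma)$ be the set of relevant contours of $\sigma$.

We claim that $\|\mF(\sigma)\|\geq n$ on $\mE$, if $L\geq L_0+n$. This is clear if $\sigma$ has a long contour. Otherwise, pair the points of $S$ with those of $S'$. By Lemma \ref{l:contour}, one point of each pair is surrounded. So the relevant contours of $\sigma$ contain edges on $n$ different vertical lines.

\smallskip
\emph{Inclusion and exclusion.} As $\mu$ need not be positive, we cannot use a union bound. For a set $\mF$ of relevant contours define
\[
c(\mF)=\sum_{\mathcal G\subseteq\mF,\ \|\mathcal G\|\geq n}(-1)^{|\mF\setminus\mathcal G|}\ .
\]
Then $|c(\mF)|\leq2^{\|\mF\|}$, and $c(\mF)=0$ if $\|\mF\|<n$. By M\"obius inversion, $\sum_{\mF\subseteq\mF(\sigma)}c(\mF)$ is the indicator of $\|\mF(\sigma)\|\geq n$. It equals $1$ on $\mE$, and so
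\[
\mu(\mE)=\sum_{\|\mF\|\geq n}c(\mF)\ \mu\big(\mE\cap\{\sigma\,|\,\mF\subseteq\mF(\sigma)\}\big)\ .
\]
Whether $\mF\subseteq\mF(\sigma)$ depends only on the signs at the vertices of the unit squares having a side in a member of $\mF$. There are at most $(4s+2)\|\mF\|$ such vertices. Distinct contours of $\sigma$ are disjoint. Hence the event in the last formula is a disjoint union of at most $2^{(4s+2)\|\mF\|}$ cylinders, each prescribing at least $\|\mF\|$ discordant edges.

Put $\zeta^2=2^{4s+3}e^{-\kappa}$, with $\kappa$ so large that $b\zeta\leq1/2$. By \eqref{e:cyl},
\[
|\mu(\mE)|\leq\sum_{\|\mF\|\geq n}\zeta^{2\|\mF\|}\leq\zeta^n\prod_{\Gamma\text{ relevant}}\big(1+\zeta^{|\Gamma|}\big)\ .
\]
The surrounding contours contribute at most $2n\sum_{m\geq1}(b\zeta)^m\leq2n$ to $\sum_\Gamma\zeta^{|\Gamma|}$. The long ones contribute at most $1$ when $L$ is large. Hence $|\mu(\mE)|\leq(e^3\zeta)^n$. This gives \eqref{e:two} for a choice of $\kappa$ depending only on $s$ and $\theta$.
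\end{proof}

Contours at a fixed time give a companion estimate for states of bounded energy. Let $Q\subset\bZ^s$ be a cube centred at the origin with $n$ sites per side, $n$ odd. Let $\Pi_Q$ be the projection onto the event that more than half of its blocks have sign $-$. Denote by $1_E$ the spectral projection of $H$ for $[0,E]$.

\begin{prop}\label{p:tension}
For all large $\ell$ there is $\tau>0$ such that, for all odd $n$ and all $E\geq0$,
\[
\|\Pi_Q\,1_E\|^2\leq2\exp\big(2\tau E-n^{s-1}/16\big)\ .
\]
\end{prop}

\begin{proof}
Choose $\kappa$ so that $\zeta=2e^{-2\kappa}$ satisfies $\sum_{m\geq1}(eb\zeta)^m\leq1/16$. Take $\ell,\tau$ as in Lemma \ref{l:step}, with $\ell$ so large that $\langle\Omega,\Pi_0^-\Omega\rangle\leq1/8$. Let $\Psi=1_E\Psi$ be a unit vector, and let $\mathbb P$ be the joint law of the signs in the state $\Psi$. We have $\Psi=e^{-\tau H}\Psi'$ with $\|\Psi'\|\leq e^{\tau E}$. Summing Lemma \ref{l:step} over orientations, we see that $m$ given edges are all discordant with probability at most $e^{2\tau E}\zeta^m$.

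Let $Q'=Q+y$ be disjoint from $Q$. Let $\mE$ be the event that more than half of $Q$, and at most a quarter of $Q'$, has sign $-$. On $\mE$ at least $n^s/4$ of the pairs $x,x+y$ with $x\in Q$ have opposite signs. Take $D=s$ and $L_0$ with $Q\cup Q'\subset[-L_0,L_0]^s$. Let $N(\Gamma)$ be the number of points of $Q\cup Q'$ surrounded by $\Gamma$, and let $\Sigma$ be the sum of $N(\Gamma)$ over the contours of $\sigma$. By Lemma \ref{l:contour}, on $\mE$ either $\Sigma\geq n^s/4$ or there is a long contour. The probability of the latter tends to zero as $L\to\infty$.

A line parallel to the last axis contains at most $2n$ points of $Q\cup Q'$, so $N(\Gamma)\leq2n|\Gamma|$. With $\beta=1/(2n)$ this gives $e^{\beta N(\Gamma)}-1\leq\beta N(\Gamma)e^{|\Gamma|}$. Also $\sum_{|\Gamma|=m}N(\Gamma)\leq2n^sb^m$. Expanding $e^{\beta\Sigma}$ as a sum over sets of contours of $\sigma$, we find
\[
\int e^{\beta\Sigma}\,d\mathbb P\leq e^{2\tau E}\prod_\Gamma\Big(1+(e^{\beta N(\Gamma)}-1)\,\zeta^{|\Gamma|}\Big)\leq\exp\big(2\tau E+\beta n^s/8\big)\ .
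\]
By Markov's inequality, $\mathbb P(\mE)\leq\exp(2\tau E-n^{s-1}/16)$.

Finally let $y\to\infty$. By \eqref{e:cluster}, $\mathbb P(\mE)$ tends to $\|\Pi_Q\Psi\|^2$ times the vacuum probability that at most a quarter of $Q$ has sign $-$. This probability is at least $1/2$, again by Markov's inequality.
\end{proof}

\subsection{Volume law and surface tension}

We can now prove the main result.

\begin{thm}\label{t:main}
Let $s\geq2$, and let $\omega,\omega'$ lie in different connected components of $\mM$. There is $c>0$ such that the following assertions hold for all large $R$.
\begin{itemize}
\item[(i)] $\err_R(\omega,\omega')\leq e^{-cR^s}$.
\item[(ii)] If $\omega'=\omega\circ\gamma$, every twist $V$ for $\gamma$ on $\mO_R$ satisfies $|\langle\Omega,V\Omega\rangle|\leq e^{-cR^s}$.
\item[(iii)] Every unit vector $\Psi$ in the representation of $\omega$ which induces the state $\omega'$ on $\mA(\mO_R)$ has mean energy at least $cR^{s-1}$. This applies to $\Psi=V\Omega$ for a unitary twist $V$.
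\end{itemize}
\end{thm}

\begin{proof}
$(i)$ Take $A$ as in Lemma \ref{l:gap}, with block variables $a_x$. Both pairs $(\omega,A-1)$ and $(\omega',-A-1)$ satisfy \eqref{e:hyp}. Fix $\ell$ so large that Proposition \ref{p:bernoulli} holds for both with $\theta=1/16$, and that Proposition \ref{p:tension} holds for the first. For the first pair the sign $-$ means $a_x\leq1$. For the second it means $a_x\geq-1$.

Let $Q$ be the largest centred cube with $4\ell|x|+\ell+1<R$ for all $x\in Q$. Its block variables belong to $\mA(\mO_R)$, and its side $n$ grows linearly with $R$. Let $m$ be the median of the commuting operators $a_x$, $x\in Q$. It is a continuous function of them. So $T=h_0(m)$ belongs to $\mA(\mO_R)$, where $h_0$ is as in the proof of Theorem \ref{t:area}.

If $m\leq1$, then $a_x\leq1$ on a subset containing more than half of $Q$. Summing over these subsets,
\[
\omega(T)\leq2^{|Q|}\,\theta^{|Q|/2}=2^{-n^s}\ .
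\]
In the same way $\omega'(1-T)\leq2^{-n^s}$. This proves $(i)$.

$(ii)$ This follows from $(i)$ and \eqref{e:twist}, after decreasing $c$.

$(iii)$ Let $\Pi_Q$ refer to the pair $(\omega,A-1)$, so that $T=\Pi_QT$. Put $E=n^{s-1}/(64\tau)$. By Proposition \ref{p:tension},
\[
\|1_E\Psi\|\leq\|1_E\Pi_Q\|+\|(1-T)\Psi\|\leq\sqrt2\,e^{-n^{s-1}/64}+\omega'(1-T)^{1/2}\ .
\]
The right side tends to zero. Hence the mean energy of $\Psi$ is at least $E/2$ for large $R$.
\end{proof}

\section{Conclusions and outlook}\label{s:concl}

We have shown that the disorder parameter of a broken symmetry always decays at least exponentially in the area of the region. It decays at least exponentially in the volume if the symmetry moves the vacuum to another component of $\mM$. By Proposition \ref{p:split}, the second case includes every broken symmetry of a split net which has only finitely many pure vacua normal on some fixed double cone. The free massless field shows that both the volume law and the positivity of the tension can fail within one component.

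\medskip

Disconnectedness of $\mM$ is a hypothesis on the theory. It expresses what is usually meant by a discrete set of vacua, and we have not verified it in an interacting model. In the present generality a mass gap does not exclude continuous families of vacua \cite{BDLR92}, and we do not know whether a mass gap alone implies \eqref{i:vol}. We have also not proved a matching lower bound. Such a bound needs further assumptions, since ours do not even guarantee that non-zero twists exist.

\medskip

Finally, 't~Hooft's argument has a counterpart in $3+1$ dimensions, where the order parameter is itself a loop operator. Lemmas \ref{l:ir} and \ref{l:step} concern averages of local observables, and it remains to find their analogues for extended operators.

\end{document}
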